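\documentclass[11pt]{amsart}

\usepackage{amssymb,amsfonts}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage[a4paper, twoside=false, vmargin={2cm,3cm}, includehead]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CG}{{\mathcal G}}
\newcommand{\CY}{{\mathcal Y}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\nnorm}[1]{\lvert\!|\!| #1|\!|\!\rvert}
\DeclareMathOperator{\spec}{Spec}

\begin{document}

\title{A short proof of the joint ergodicity criterion for sequences}
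\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Frantzikinakis states that integer sequences are jointly ergodic for an ergodic system exactly when they are good for seminorm estimates and good for equidistribution for that system. We give a short and self-contained proof of the full theorem. A joining turns the problem into a question about a self-adjoint Markov operator, and the Schur product theorem shows that each application of this operator gains one degree of uniformity. The operator is therefore nilpotent on functions with integral zero and, being self-adjoint, it vanishes on them.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Multiple ergodic averages go back to Furstenberg's proof of Szemer\'edi's theorem~\cite{Fu77}. For sequences $a_1,\ldots,a_\ell\colon\N\to\Z$, a measure preserving system $(X,\mu,T)$, and $f_1,\ldots,f_\ell\in L^\infty(\mu)$, they take the form
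\begin{equation}\label{E:AN}
A_N(f_1,\ldots,f_\ell):=\frac1N\sum_{n=1}^N T^{a_1(n)}f_1\cdots T^{a_\ell(n)}f_\ell.
\end{equation}
The simplest behavior one can hope for is mean convergence to the product of the integrals. In terminology that originates with Berend and Bergelson~\cite{BB84}, this is called joint ergodicity. Frantzikinakis~\cite{Fr23} showed that it is equivalent to the conjunction of two more tractable properties: some Gowers-Host-Kra seminorm controls the averages, and the averages have the right limit on eigenfunctions. His criterion was extended to actions of more general abelian groups by Best and Ferr\'e Moragues~\cite{BM22}, and to commuting, not necessarily ergodic, transformations by Frantzikinakis and Kuca~\cite{FK25}. Its applications are surveyed in~\cite{Ku26}.

The proofs known to us follow the degree lowering method of Peluse~\cite{P19} and Peluse and Prendiville~\cite{PP24}. In \cite[Sections~3 and~4]{Fr23}, one of the functions is replaced by a dual function, and an inverse theorem attaches an eigenfunction to each of its iterated derivatives. A weighted Gowers-Cauchy-Schwarz inequality and a pigeonhole argument show that, on a set of parameters of positive density, the resulting frequencies are sums of functions of fewer variables. A series of van der Corput estimates then removes these frequencies.

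In this article we give a proof that needs no choice of eigenfunctions, no sets of positive density, and no analysis of frequencies. Their place is taken by one inequality for Markov operators, Theorem~\ref{T:Gain}, which has an inductive proof a few lines long. We work directly from the recursive definition of the seminorms, and use neither the Host-Kra factors nor any result on exchanging the limits in that definition. Beyond basic measure theory and Hilbert space theory, the only tools are the mean ergodic theorem, Wiener's lemma, and the Schur product theorem.

\subsection{Definitions and notation}
We write $\N:=\{1,2,\ldots\}$, $[N]:=\{1,\ldots,N\}$, and $e(t):=e^{2\pi it}$. The average over a finite set $I$ is denoted by $\E_{n\in I}$. A \emph{system} $(X,\mu,T)$ is a Lebesgue probability space with an invertible measure preserving transformation, and $Tf$ stands for $f\circ T$. We let $\spec(T)$ be the set of $t\in[0,1)$ for which $e(t)$ is an eigenvalue of $T$ on $L^2(\mu)$, and $\CE(T)$ the set of eigenfunctions of modulus one. In an ergodic system every eigenfunction is a scalar multiple of an element of $\CE(T)$, and the non-constant eigenfunctions have integral zero. The seminorms $\nnorm{\cdot}_s$ are recalled in Section~\ref{SS:Seminorms}.

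\subsection{Joint ergodicity of general sequences}
The following notions are those of \cite{Fr23}.

\begin{definition}
Fix a system $(X,\mu,T)$. For this system, the sequences $a_1,\ldots,a_\ell\colon\N\to\Z$ are called
\begin{enumerate}[(i)]
\item \emph{jointly ergodic}, if all $f_1,\ldots,f_\ell\in L^\infty(\mu)$ satisfy
\begin{equation}\label{E:JE}
\lim_{N\to\infty}A_N(f_1,\ldots,f_\ell)=\prod_{j=1}^\ell\int f_j\,d\mu\quad\text{in }L^2(\mu);
\end{equation}

\item \emph{good for seminorm estimates}, if some $s\in\N$ has the following property: for every $m\in[\ell]$, the averages $A_N(f_1,\ldots,f_\ell)$ tend to $0$ in $L^2(\mu)$ provided that $f_1,\ldots,f_m\in L^\infty(\mu)$, $\nnorm{f_m}_s=0$, and $f_{m+1},\ldots,f_\ell\in\CE(T)$;

\item \emph{good for equidistribution}, if every non-zero $(t_1,\ldots,t_\ell)\in\spec(T)^\ell$ satisfies
$$
\lim_{N\to\infty}\E_{n\in[N]}\,e(a_1(n)t_1+\cdots+a_\ell(n)t_\ell)=0.
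$$
\end{enumerate}
\end{definition}

\begin{theorem}[{Frantzikinakis~\cite[Theorem~1.1]{Fr23}}]\label{T:Main}
Sequences $a_1,\ldots,a_\ell\colon\N\to\Z$ are jointly ergodic for an ergodic system $(X,\mu,T)$ if and only if they are good for seminorm estimates and good for equidistribution for this system.
\end{theorem}

\subsection{Seminorm estimates for Markov operators}
A \emph{Markov operator} is a bounded linear operator $Q$ on $L^2(\mu)$ that preserves non-negativity and satisfies $Q1=Q^*1=1$. We deduce Theorem~\ref{T:Main} from the following estimate.

\begin{theorem}\label{T:Gain}
Let $(X,\mu,T)$ be an ergodic system. Let $Q$ be a self-adjoint Markov operator that commutes with $T$ and annihilates every non-constant eigenfunction of $T$. Then for every $s\in\N$ and every $f\in L^\infty(\mu)$ bounded by $1$ we have
$$
\nnorm{Qf}_{s+1}^2\leq\nnorm{f}_s.
$$
\end{theorem}

\begin{remarks}
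$\bullet$ The proof moves a multiplicative derivative from $Qf$ to $f$. This idea, now known as dual-difference interchange, comes from \cite{P19,PP24}. Our use of it is closest to that of Peluse~\cite{P19} over finite fields, where a Gowers norm of a dual function is bounded in terms of a lower degree norm of one of the original functions.

$\bullet$ We pass from Theorem~\ref{T:Gain} to Theorem~\ref{T:Main} through an independence criterion, Proposition~\ref{P:Independence}. That criterion can also be deduced from known structure theory. Extending work of Berg~\cite{Be71,Be72}, Moreira, Richter, and Robertson~\cite{MRR20} proved that a joining of a distal system with an arbitrary system is the product joining as soon as it makes the two Kronecker factors independent. One can apply this to the factors of Host and Kra~\cite{HK05}, which are distal. We use none of these results. To our knowledge, the direct proof of the criterion through Theorem~\ref{T:Gain}, and its use to prove Theorem~\ref{T:Main}, are new.

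$\bullet$ The induction on the number of unrestricted functions in Section~\ref{SS:Goal}, together with its base case and the easy direction of Theorem~\ref{T:Main}, follows \cite{Fr23}. The joining in Section~\ref{SS:Step3} is a variant of the self-joinings of Furstenberg~\cite{Fu77}.
\end{remarks}

\section{Preparation for the main result}
From now on $(X,\mu,T)$ is a fixed ergodic system.

\subsection{The ergodic seminorms}\label{SS:Seminorms}
For $f\in L^\infty(\mu)$ and $n\in\Z$ let $\Delta_nf:=T^nf\cdot\overline f$. The seminorms of Host and Kra~\cite{HK05} are given by the recursion
\begin{equation}\label{E:Def}
\nnorm{f}_0:=\int f\,d\mu,\qquad
\nnorm{f}_{s+1}^{2^{s+1}}:=\lim_{N\to\infty}\E_{n\in[N]}\nnorm{\Delta_nf}_s^{2^s},\quad s\geq0,
\end{equation}
where all the limits exist, and the complex number $\nnorm{f}_0$ serves only to start the recursion. We record three standard consequences.

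First, $\nnorm{f}_1=|\int f\,d\mu|$ by the mean ergodic theorem.

Second, if $\sigma_f$ is the spectral measure of $f$, then Wiener's lemma gives
$$
\nnorm{f}_2^4=\lim_{N\to\infty}\E_{n\in[N]}\Big|\int T^nf\cdot\overline f\,d\mu\Big|^2=\sum_{t\in[0,1)}\sigma_f(\{t\})^2.
$$
Here $\sigma_f(\{t\})$ is the squared norm of the projection of $f$ onto $\ker(T-e(t))$. Hence
\begin{equation}\label{E:Wiener}
\nnorm{f}_2=\Big|\int f\,d\mu\Big|\quad\text{if $f$ is orthogonal to all non-constant eigenfunctions.}
\end{equation}

Third, for $s\in\N$ we have
\begin{equation}\label{E:Fejer}
\nnorm{f}_{s+1}^{2^{s+1}}=\lim_{H\to\infty}\E_{h,h'\in[H]}\nnorm{T^hf\cdot T^{h'}\overline f}_s^{2^s}.
\end{equation}
Indeed, by induction $\nnorm{\cdot}_s$ is invariant under $T$ and under conjugation, so the term being averaged is $c(|h-h'|)$, where $c(n):=\nnorm{\Delta_nf}_s^{2^s}$. If $L$ is the Ces\`aro limit of $c(n)$, then the sum of these terms is $Hc(0)+2\sum_{h=1}^{H-1}\sum_{n=1}^hc(n)=H^2L+o(H^2)$.

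\subsection{A monotonicity property}
For complex $H\times H$ matrices, $U\preceq V$ means that $V-U$ is positive semidefinite. We write $U\odot V$ for the entrywise product and $\overline U$ for the entrywise conjugate. If $U,V\succeq0$, then $\overline U\succeq0$ and $U\odot V\succeq0$. The latter is the Schur product theorem. It holds because positive semidefinite matrices are sums of matrices of the form $uu^*$, and $(uu^*)\odot(vv^*)=(u\odot v)(u\odot v)^*$.

\begin{lemma}\label{L:Monotone}
Let $U,V$ be $H\times H$ matrices with entries in $L^\infty(\mu)$ such that $0\preceq U(x)\preceq V(x)$ for almost every $x\in X$. Then for every integer $s\geq0$ we have
$$
\sum_{h,h'\in[H]}\nnorm{U_{h,h'}}_s^{2^s}\leq\sum_{h,h'\in[H]}\nnorm{V_{h,h'}}_s^{2^s}.
$$
\end{lemma}

\begin{proof}
The entries of a positive semidefinite matrix have a non-negative sum, so the case $s=0$ follows by integration. Suppose that the lemma holds for $s$, and let $T^n$ and $\Delta_n$ act on matrices entrywise. By the Schur product theorem, almost everywhere we have
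$$
\Delta_nU=T^nU\odot\overline U\succeq0,\qquad
\Delta_nV-\Delta_nU=T^n(V-U)\odot\overline V+T^nU\odot\overline{(V-U)}\succeq0.
$$
We apply the case $s$ to $\Delta_nU$ and $\Delta_nV$, average over $n\in[N]$, and let $N\to\infty$. By \eqref{E:Def}, this gives the case $s+1$.
\end{proof}

\section{Joint ergodicity of general sequences}

\subsection{Goal}\label{SS:Goal}
Fix $a_1,\ldots,a_\ell\colon\N\to\Z$. For $m\in\{0,\ldots,\ell\}$ consider the property
\begin{quote}
$(J_m)$\quad Equation \eqref{E:JE} holds for all $f_1,\ldots,f_m\in L^\infty(\mu)$ and all $f_{m+1},\ldots,f_\ell\in\CE(T)$.
\end{quote}
Thus $(J_\ell)$ is joint ergodicity. At the other end, if $f_j\in\CE(T)$ has eigenvalue $e(t_j)$ with $t_j\in\spec(T)$, then
$$
A_N(f_1,\ldots,f_\ell)=f_1\cdots f_\ell\cdot\E_{n\in[N]}\,e(a_1(n)t_1+\cdots+a_\ell(n)t_\ell).
$$
When all the $t_j$ vanish, the functions are constant and \eqref{E:JE} is trivial. Otherwise the product of their integrals is zero. So $(J_0)$ holds exactly when the sequences are good for equidistribution.

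It follows that jointly ergodic sequences are good for equidistribution. They are also good for seminorm estimates, with $s=1$, because $\nnorm{f}_1=|\int f\,d\mu|$. The converse direction of Theorem~\ref{T:Main} follows by applying the next statement for $m=1,\ldots,\ell$.

\begin{proposition}\label{P:Step}
If $a_1,\ldots,a_\ell$ are good for seminorm estimates for $(X,\mu,T)$, then $(J_{m-1})$ implies $(J_m)$ for every $m\in[\ell]$.
\end{proposition}

\subsection{Proof strategy}
We express a subsequential limit of $\norm{A_N(f_1,\ldots,f_\ell)}_{L^2(\mu)}^2$ as an integral over a joining of $2\ell$ copies of the system. Let $Q$ be the operator that takes a function of the $m$-th coordinate, conditions it on a suitable factor generated by the other coordinates, and then conditions it back. Property $(J_{m-1})$ implies that $Q$ annihilates the non-constant eigenfunctions, and the seminorm estimates imply that it annihilates every $f$ with $\nnorm{f}_s=0$. Theorem~\ref{T:Gain}, proved in Step~1, connects these two facts and shows that $Q^s$ annihilates every bounded function with integral zero. By self-adjointness so does $Q$; this is Step~2. The joining is constructed in Step~3.

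\subsection{Step 1} (Proof of Theorem~\ref{T:Gain})
Every Markov operator satisfies
\begin{equation}\label{E:CS}
|Qu|^2\leq Q(|u|^2),\qquad u\in L^\infty(\mu).
\end{equation}
To see this, note that for almost every $x$ we have $Q(|u-c|^2)(x)\geq0$ for all $c\in\Q[i]$; expand the square and let $c\to Qu(x)$. In particular, $Q$ preserves the set of functions bounded by $1$.

We argue by induction on $s$. Let $f$ be bounded by $1$. Since $Q$ is self-adjoint and annihilates the non-constant eigenfunctions, $Qf$ is orthogonal to all of them. By \eqref{E:Wiener},
$$
\nnorm{Qf}_2^2=\Big|\int Qf\,d\mu\Big|^2=\Big|\int f\,d\mu\Big|^2\leq\nnorm{f}_1,
$$
which is the case $s=1$.

Suppose that the estimate holds for some $s\in\N$ and all functions bounded by $1$. For $H\in\N$ and $h,h'\in[H]$ let
$$
U_{h,h'}:=T^hQf\cdot T^{h'}\overline{Qf},\qquad V_{h,h'}:=Q(T^hf\cdot T^{h'}\overline f).
$$
If $c_1,\ldots,c_H\in\C$ and $u:=\sum_hc_hT^hf$, then, as $Q$ commutes with $T$,
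$$
\sum_{h,h'}c_h\overline{c_{h'}}\,U_{h,h'}=|Qu|^2,\qquad
\sum_{h,h'}c_h\overline{c_{h'}}\,V_{h,h'}=Q(|u|^2).
$$
Applying \eqref{E:CS} with coefficients in the countable dense set $\Q[i]$, we get $0\preceq U\preceq V$ almost everywhere. Lemma~\ref{L:Monotone}, followed by the induction hypothesis, gives
\begin{align*}
\E_{h,h'\in[H]}\nnorm{T^hQf\cdot T^{h'}\overline{Qf}}_{s+1}^{2^{s+1}}
&\leq\E_{h,h'\in[H]}\nnorm{Q(T^hf\cdot T^{h'}\overline f)}_{s+1}^{2^{s+1}}\\
&\leq\E_{h,h'\in[H]}\nnorm{T^hf\cdot T^{h'}\overline f}_{s}^{2^{s}}.
\end{align*}
Letting $H\to\infty$ and using \eqref{E:Fejer} at both ends, we obtain $\nnorm{Qf}_{s+2}^{2^{s+2}}\leq\nnorm{f}_{s+1}^{2^{s+1}}$. This is the estimate for $s+1$. \qed

\subsection{Step 2} (An independence criterion)
In the next statement the system $(\Omega,\lambda,S)$ need not be ergodic.

\begin{proposition}\label{P:Independence}
Let $\pi\colon(\Omega,\lambda,S)\to(X,\mu,T)$ be a factor map, and let $\CY$ be a sub-$\sigma$-algebra on $\Omega$ with $S^{-1}\CY=\CY$ modulo null sets. Define $P\colon L^2(\mu)\to L^2(\lambda)$ by $Pf:=\E(f\circ\pi\,|\,\CY)$. Suppose that
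\begin{enumerate}[(a)]
\item $P\chi=0$ for every non-constant $\chi\in\CE(T)$;
\item for some $s\in\N$, we have $Pf=0$ for every $f\in L^\infty(\mu)$ with $\nnorm{f}_s=0$.
\end{enumerate}
Then $Pf=0$ for every $f\in L^\infty(\mu)$ with $\int f\,d\mu=0$.
\end{proposition}

\begin{proof}
The operator $P$ preserves non-negativity, constants, and integrals, and hence so does $P^*$. Thus $Q:=P^*P$ is a self-adjoint Markov operator. It commutes with $T$, because $PT=SP$ gives $T^{-1}QT=(SP)^*(SP)=Q$. By (a) it annihilates the non-constant eigenfunctions, so Theorem~\ref{T:Gain} applies.

We may assume that $f$ is bounded by $1$. Starting from $\nnorm{f}_1=0$, Theorem~\ref{T:Gain} gives successively
$$
\nnorm{Q^{j-1}f}_j=0,\qquad j=1,\ldots,s.
$$
By (b) we have $PQ^{s-1}f=0$, and so $Q^sf=0$. If $Q^{j+1}f=0$ for some $j\geq1$, then $\norm{Q^jf}_{L^2(\mu)}^2=\langle Q^{j+1}f,Q^{j-1}f\rangle=0$. Hence $Qf=0$, and $\norm{Pf}_{L^2(\lambda)}^2=\langle Qf,f\rangle=0$.
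\end{proof}

\subsection{Step 3}\label{SS:Step3} (Proof of Proposition~\ref{P:Step})
Assume $(J_{m-1})$, and let $f_1,\ldots,f_m\in L^\infty(\mu)$ and $f_{m+1},\ldots,f_\ell\in\CE(T)$. Since $1\in\CE(T)$, property $(J_{m-1})$ gives \eqref{E:JE} when $f_m$ is constant. By linearity we may therefore assume that $\int f_m\,d\mu=0$, and we have to show that
$$
\delta:=\limsup_{N\to\infty}\norm{A_N(f_1,\ldots,f_\ell)}_{L^2(\mu)}
$$
is zero.

Passing to an isomorphic system, we may assume that $T$ is a homeomorphism of a compact metric space $X$ and that $\mu$ is a Borel measure. Let $\Omega:=X^{2\ell}$ and $S:=T\times\cdots\times T$. Let $\lambda_N$ be the distribution of the point
$$
\big(T^{a_1(n)}x,\ldots,T^{a_\ell(n)}x,\ T^{a_1(n')}x,\ldots,T^{a_\ell(n')}x\big)\in\Omega,
$$
where $x,n,n'$ are independent, $x$ has distribution $\mu$, and $n,n'$ are uniform on $[N]$. Choose $N_k\to\infty$ so that $\norm{A_{N_k}(f_1,\ldots,f_\ell)}_{L^2(\mu)}\to\delta$ and $\lambda_{N_k}$ has a weak$^*$ limit $\lambda$. Each $\lambda_N$ is $S$-invariant and has all its $2\ell$ marginals equal to $\mu$, so the same is true of $\lambda$. For all $g_1,\ldots,g_{2\ell}\in L^\infty(\mu)$ we have
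\begin{equation}\label{E:Joining}
\int\prod_{j=1}^{2\ell}g_j(x_j)\,d\lambda=\lim_{k\to\infty}\int A_{N_k}(g_1,\ldots,g_\ell)\cdot A_{N_k}(g_{\ell+1},\ldots,g_{2\ell})\,d\mu.
\end{equation}
For continuous functions this follows from the definition of $\lambda$. In general, approximate each $g_j$ in $L^1(\mu)$ by continuous functions with the same bound; the errors are uniform in $k$ because all marginals equal $\mu$.

Let $\CG$ be the set of functions on $\Omega$ of the form
$$
G=\prod_{j\in[2\ell],\,j\neq m}g_j(x_j),\qquad\text{where all }g_j\in L^\infty(\mu)\text{ and }g_{m+1},\ldots,g_\ell\in\CE(T).
$$
This set contains $1$ and is closed under products, conjugation, and composition with $S^{\pm1}$. So the $\sigma$-algebra $\CY$ that it generates is invariant and, by the monotone class theorem, the linear span of $\CG$ is dense in $L^2(\CY,\lambda)$. Let $\pi\colon\Omega\to X$ be the $m$-th coordinate and let $P$ be as in Proposition~\ref{P:Independence}. Then $Pf=0$ if and only if $\int f(x_m)\,G\,d\lambda=0$ for all $G\in\CG$.

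For $f\in L^\infty(\mu)$ and $G$ as above, \eqref{E:Joining} gives
$$
\Big|\int f(x_m)\,G\,d\lambda\Big|\leq C\limsup_{N\to\infty}\norm{A_N(g_1,\ldots,g_{m-1},f,g_{m+1},\ldots,g_\ell)}_{L^2(\mu)},
$$
where $C:=\prod_{j>\ell}\norm{g_j}_{L^\infty(\mu)}$. If $f\in\CE(T)$ is non-constant, then the right side vanishes by $(J_{m-1})$. It also vanishes if $\nnorm{f}_s=0$, where $s$ is given by the seminorm estimates. These are conditions (a) and (b) of Proposition~\ref{P:Independence}, and so $Pf_m=0$.

Finally, the function
$$
G:=\prod_{j\in[\ell],\,j\neq m}f_j(x_j)\cdot\prod_{j=1}^\ell\overline{f_j}(x_{\ell+j})
$$
belongs to $\CG$, and \eqref{E:Joining} yields
$$
\delta^2=\int f_m(x_m)\,G\,d\lambda=0.
$$
This proves Proposition~\ref{P:Step}, and with it Theorem~\ref{T:Main}. \qed

\begin{remark}
The same proof applies to the averages $\E_{n\in[N]}\,T_1^{a_1(n)}f_1\cdots T_\ell^{a_\ell(n)}f_\ell$, where $T_1,\ldots,T_\ell$ are commuting ergodic transformations and the hypotheses at position $j$ refer to the seminorms, eigenfunctions, and spectrum of $T_j$. In Step~3 one takes $S:=T_m\times\cdots\times T_m$ and notes that $T_m$ preserves each set $\CE(T_j)$. This recovers the criterion of \cite{FK25} in the case where all the transformations are ergodic.
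\end{remark}

\end{document}
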